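# A direct proof of torsion-sensitive duality for Deligne sheaves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friedman proved that, over a principal ideal domain and on any stratified pseudomanifold, the shifted Verdier dual of a torsion-sensitive Deligne sheaf is the Deligne sheaf of the complementary perversity. We deduce this from two elementary facts: the universal coefficient theorem, and the vanishing of the compactly supported cohomology of a closed half-space. The proof uses no costalks, cosupport axioms, biduality or t-structures, and it does not need to know that Verdier duals are constructible.

## 1. The theorem

Fix a principal ideal domain $R$. All sheaves are sheaves of $R$-modules, and $H^*$ and $H^*_c$ of a space denote hypercohomology.

**Truncation.** Let $\wp$ be a set of primes of $R$, taken up to units, and let $\wp^c$ be its complement. For a module $M$, let $T^\wp M$ be the submodule of elements killed by some product of primes in $\wp$. A *cut* is a pair $\gamma=(k,\wp)$ with $k\in\mathbb Z$. For a graded module $H$ put
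$$H^{\le\gamma}=\bigoplus_{a\le k}H^a\ \oplus\ T^\wp H^{k+1}.$$
We call a morphism $C\to C'$ in $D(R)$

- a *$\gamma$-inclusion* if on cohomology it is injective with image $H(C')^{\le\gamma}$;
- a *$\gamma$-quotient* if on cohomology it is surjective with kernel $H(C)^{\le\gamma}$.

The *torsion-tipped truncation* $\tau_\gamma C\subset C$ equals $C$ in degrees $\le k$. In degree $k+1$ it consists of the cocycles whose class lies in $T^\wp H^{k+1}(C)$, and in higher degrees it is zero. Thus $\tau_\gamma C\to C$ is a $\gamma$-inclusion, and $C\to C/\tau_\gamma C$ is a $\gamma$-quotient.

**Spaces.** Let $X=X^n\supset X^{n-1}\supset\dots\supset X^{-1}=\emptyset$ be a Hausdorff space filtered by closed subsets. Put
$$U_m=X-X^{n-m},\qquad Z_m=U_{m+1}-U_m,\qquad j_m:U_m\hookrightarrow U_{m+1}.$$
The components of $Z_m$ are the *strata* of codimension $m$. They are *singular* if $m\ge1$.

We assume that each point of $Z_m$ has an open *distinguished neighbourhood* $N\cong\mathbb R^{s}\times cL$ in $U_{m+1}$. Here $s=n-m$ and $cL$ is the open cone on a compact space $L$, with $c\emptyset$ a point. We require that:

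- the *core* $B=N\cap Z_m$ is $\mathbb R^s\times\{\text{vertex}\}$;
- for each $y\in L$, the set $\mathbb R^s\times(0,\infty)\times\{y\}$ lies in one stratum.

Shrinking $N$ gives a basis of such neighbourhoods. Every topological stratified pseudomanifold satisfies these assumptions, with strata of codimension one allowed. So do the more general CS sets used in [F2].

A complex is *constructible* if it is cohomologically bounded and its cohomology sheaves are locally constant, with finitely generated stalks, on each stratum.

**Deligne sheaves.** A *torsion-sensitive perversity* $p$ assigns an arbitrary cut to each singular stratum. We write $p(x)$ for the cut of the stratum containing $x$. If $x\in Z_m$ and $p(x)=(k,\wp)$, the complementary perversity is
$$Dp(x)=(m-2-k,\ \wp^c).$$

For a complex of sheaves $F$ on $U_{m+1}$, let $t_pF\subset F$ be the subcomplex with stalks
$$(t_pF)_x=F_x\quad(x\in U_m),\qquad (t_pF)_x=\tau_{p(x)}F_x\quad(x\in Z_m).$$
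These stalks do define a subcomplex: $Z_m$ is closed in $U_{m+1}$, $p$ is locally constant on it, and equations $du=0$, $ru=dv$ that hold at a point hold nearby. The functor $t_p$ preserves quasi-isomorphisms, so it acts on the derived category.

For $E\in D^+(U_1)$ define
$$P_1=E,\qquad P_{m+1}=t_p\,\mathrm Rj_{m*}P_m,\qquad \mathscr P_{p,E}=P_{n+1}.$$
On any open subset of $X$, let $\mathcal D$ be Verdier duality and put $\mathbb DF=(\mathcal DF)[-n]$.

**Theorem.** *For every torsion-sensitive perversity $p$ and every constructible complex $E$ on $U_1$, there is an isomorphism in the derived category*
$$\mathbb D\mathscr P_{p,E}\ \cong\ \mathscr P_{Dp,\,\mathbb DE}$$
*that restricts to the identity of $\mathbb DE$ on $U_1$.*

Friedman's theorem [F1, Theorem 4.19] is the case in which $X$ is a pseudomanifold and $E$ is a "ts-coefficient system", a special kind of constructible complex. Section 5 checks that our conventions agree with his.

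## 2. Earlier proofs, and what is new

The construction and the duality theorem are due to Friedman [F1]. His theorem contains those of Goresky–MacPherson [GM], Goresky–Siegel [GS] and Cappell–Shaneson [CS]. I know of two proofs, both given in [F1].

1. **The axiomatic proof** [F1, §§4.2–4.4] follows [GM], [Bo] and [CS]. It characterises the Deligne sheaf by axioms, converts these into conditions on stalks and costalks, and checks the conditions for the dual. One axiom requires a separate vanishing theorem, proved by induction over links.

2. **The perverse-sheaf proof** [F1, §5] follows Beilinson–Bernstein–Deligne [BBD, §3.3]; see [J] and [K] for related formalisms. It constructs torsion-sensitive t-structures, glues them, and identifies the Deligne sheaf with an intermediate extension. It then shows that duality exchanges the t-structures and concludes by biduality.

Either proof can be trimmed to the following common core, which is the shortest route I know in the literature. One shows that an extension is determined by a stalk condition and a costalk condition, and that the Deligne sheaf satisfies both. One then shows that duality exchanges the two conditions. This last step relies on the duality theory of constructible complexes: duals are constructible, and $\mathcal D$ exchanges $i^*$ with $i^!$.

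**The contribution here is a proof that bypasses this core.** We compute a single map, the restriction map of the dual sheaf from $N$ to $N-B$. Up to a shift, it is the $R$-dual of the quotient map $C\to C/\tau_\gamma C$ that defined the truncation. The theorem follows at once.

As a result, there is no costalk condition to formulate or verify, and the universal coefficient argument is made once. The duality theory of constructible complexes is neither quoted nor reproved. The only property of $\mathcal D$ that we use is its defining formula on open sets.

The individual ingredients are classical. The role of the universal coefficient theorem goes back to [GS] and [BBD, §3.3]. Lemma 2(a) is an elementary local form of the familiar identity $\mathcal D\,\mathrm Rj_*\cong j_!\,\mathcal D$. The two-arrow comparison that ends Proposition 3 is the usual one from [Bo, §V.2].

## 3. Standard tools

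The space $X$ is locally compact. It has cohomological dimension at most $n$ for compact supports, because this holds for each manifold $Z_m$. Write $C^\vee=\mathrm{RHom}_R(C,R)$. Besides proper base change and the usual exact and spectral sequences, we use the following textbook facts.

**(V) The Verdier dual** ([Bo, §V.7], [KS, §3.1]). The functor $\mathcal D$ commutes with restriction to open sets. For $F$ bounded and $V$ open,
$$\mathrm R\Gamma(V;\mathcal DF)\cong \mathrm R\Gamma_c(V;F)^\vee .$$
Restriction to a smaller open set is dual to extension by zero.

**(H) Homotopy invariance** ([KS, Proposition 2.7.8]). Let $Q$ be a nonempty convex open subset of a Euclidean space, and let $L$ be compact Hausdorff. If the cohomology sheaves of $A\in D^+(Q\times L)$ are locally constant on each $Q\times\{y\}$, then $A$ is isomorphic to the pullback of a complex on $L$.

**(E) Euclidean sets.** With constant coefficients $G$, a nonempty locally closed convex set has the cohomology of a point. Also, $H_c^*(\mathbb R^s;G)$ is $G$ in degree $s$ and zero elsewhere, while $H_c^*(\mathbb R^s\times[0,\infty);G)=0$.

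**(U) Universal coefficients.** There is a natural exact sequence
$$0\to\operatorname{Ext}(H^{1-a}C,R)\to H^a(C^\vee)\to\operatorname{Hom}(H^{-a}C,R)\to0 .$$

## 4. The proof

**Lemma 1.** *Let $g:C\to C'$ be a $(k,\wp)$-quotient, with $H^{k+1}C$ finitely generated. Then $g^\vee:C'^\vee\to C^\vee$ is a $(-k-1,\wp^c)$-inclusion.*

*Proof.* Apply (U) to $g$ in degree $a$.

If $a>-k$, both outer terms for $C'$ vanish, so $H^a(C'^\vee)=0$.

If $a<-k$, then $H^{1-a}(g)$ is bijective, and $H^{-a}(g)$ is surjective with torsion kernel. So $g$ induces isomorphisms on both outer terms, and $H^a(g^\vee)$ is bijective.

Let $a=-k$ and put $H=H^{k+1}C$. Then $H$ is the direct sum of a free module, $T^\wp H$ and $T^{\wp^c}H$, and $\operatorname{Ext}(R/r,R)\cong R/r$ for $r\ne0$. Since the Hom term is torsion-free, $\operatorname{Ext}(H,R)$ is the torsion submodule of $H^{-k}(C^\vee)$. Since $H^kC'=0$, we have
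$$H^{-k}(C'^\vee)=\operatorname{Ext}(H/T^\wp H,R).$$
This maps isomorphically onto the summand $\operatorname{Ext}(T^{\wp^c}H,R)=T^{\wp^c}H^{-k}(C^\vee)$. ∎

Now fix $m\ge1$ and write $U=U_m$, $Z=Z_m$, $j=j_m$ and $s=n-m$. Let $A$ be a constructible complex on $U$, and put $J=\mathrm Rj_*A$.

**Lemma 2.** *Let $N$ be a distinguished neighbourhood of a point of $Z$, with core $B$.*

*(a) $H_c^*(N;J)=0$.*

*(b) $J|_B$ is isomorphic to a constant complex, and $H^*(N;J)\to H^*(B;J)$ is bijective.*

*Proof.* Let $\Omega=\mathbb R^s\times[0,\infty)$, and let $h:\Omega^\circ\hookrightarrow\Omega$ be the inclusion of its interior. Forgetting the $L$-coordinate gives a proper map
$$\pi:N=\mathbb R^s\times cL\longrightarrow\Omega .$$
It identifies $B=\pi^{-1}(\partial\Omega)$ with $\partial\Omega$. On $N-B=\Omega^\circ\times L$ it is the projection.

By (H), $A|_{N-B}$ is the pullback of a complex $A_L$ on $L$. By proper base change, its direct image on $\Omega^\circ$ is the constant complex with value $M=\mathrm R\Gamma(L;A_L)$. Therefore
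$$\mathrm R\pi_*(J|_N)\cong \mathrm Rh_*M_{\Omega^\circ}\cong M_\Omega .$$
The last isomorphism holds because every nonempty convex open subset of $\Omega$ meets $\Omega^\circ$ in a nonempty convex set.

Hence $H^*_c(N;J)=H^*_c(\Omega;M)=0$ by (E). Base change to $\partial\Omega$ gives $J|_B\cong M_B$. It also identifies the map in (b) with the bijection $H^*(\Omega;M)\to H^*(\partial\Omega;M)$. ∎

Like the earlier proofs, we use the standard fact that $J$ is again constructible [Bo, §V.3]. Given Lemma 2(b), only boundedness and finite generation are at issue. The appendix recalls their proof.

**Proposition 3.** *The complex $P=t_p\,\mathrm Rj_*A$ is constructible, and there is an isomorphism*
$$\mathbb DP\cong t_{Dp}\,\mathrm Rj_*\mathbb DA$$
*that restricts to the identity on $U$.*

*Proof.* Represent $A$ by a bounded-below complex of injectives. Then we have inclusions of complexes
$$j_!A\ \subset\ P\ \subset\ J=j_*A .$$
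Let $x\in Z$ and $p(x)=(k,\wp)$. Let $N$ be a distinguished neighbourhood of $x$, with core $B\cong\mathbb R^s$.

On $B$ the cohomology sheaves of $J$ are constant. Checking on stalks, those of $P$ are the constant subsheaves with value $H(J_x)^{\le(k,\wp)}$, and those of $J/P$ are the constant quotients. In particular, $P$ is constructible.

*Step 1: compact supports.* Let $G$ be $j_!A$ or $P$. Then $J/G$ is supported on $Z$ and has constant cohomology sheaves on $B$. So
$$H_c^{a+s+1}(N;G)\ \cong\ H_c^{a+s}(B;J/G)\ \cong\ H^a(J_x/G_x).$$
The first isomorphism comes from the connecting map, since $H_c^*(N;J)=0$. The second comes from the hypercohomology spectral sequence, which by (E) has a single column. Once $B$ is oriented, both are natural for the inclusion $j_!A\subset P$.

Consider extension by zero,
$$\mathrm R\Gamma_c(N-B;P)=\mathrm R\Gamma_c(N;j_!A)\longrightarrow \mathrm R\Gamma_c(N;P).\tag{1}$$
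We have just shown that on cohomology it is the map $J_x\to J_x/\tau_{(k,\wp)}J_x$, with degrees raised by $s+1$. Thus (1) is a $(k+s+1,\wp)$-quotient, and its source has finitely generated cohomology.

*Step 2: dualise.* By Lemma 1, the dual of (1) is a $(-k-s-2,\wp^c)$-inclusion. Raise degrees by $n$ and apply (V). It follows that the restriction map
$$\mathrm R\Gamma(N;\mathbb DP)\longrightarrow \mathrm R\Gamma(N-B;\mathbb DP)\tag{2}$$
is an $(n-s-2-k,\wp^c)$-inclusion. Since $n-s=m$, this cut is $Dp(x)$.

*Step 3: shrink $N$.* Represent the adjunction morphism
$$\eta:\mathbb DP\longrightarrow \mathrm Rj_*j^*\mathbb DP=\mathrm Rj_*\mathbb DA$$
by a chain map. On stalk cohomology at $x$, it is the direct limit over $N$ of the maps induced by (2). Direct limits are exact and commute with $T^{\wp^c}$. Hence $\eta_x$ is a $Dp(x)$-inclusion for every $x\in Z$.

In particular, $H((\mathbb DP)_x)=H((\mathbb DP)_x)^{\le Dp(x)}$. So both arrows in
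$$\mathbb DP\ \longleftarrow\ t_{Dp}\,\mathbb DP\ \xrightarrow{\ t_{Dp}\,\eta\ }\ t_{Dp}\,\mathrm Rj_*\mathbb DA$$
are quasi-isomorphisms at points of $Z$. On $U$ both represent the identity of $\mathbb DA$. ∎

**Proof of the Theorem.** Let $P_m$ and $Q_m$ be the stages in the constructions of $\mathscr P_{p,E}$ and $\mathscr P_{Dp,\mathbb DE}$. We show by induction that $P_m$ is constructible and that the identity $\mathbb DP_1=Q_1$ extends to an isomorphism $\mathbb DP_m\cong Q_m$. Given this for $m$, Proposition 3 shows that $P_{m+1}$ is constructible and gives
$$\mathbb DP_{m+1}\ \cong\ t_{Dp}\,\mathrm Rj_{m*}\mathbb DP_m\ \cong\ t_{Dp}\,\mathrm Rj_{m*}Q_m=Q_{m+1}.$$
This restricts to the previous isomorphism on $U_m$. Stage $n+1$ is the Theorem. ∎

## 5. Agreement with Friedman's formulation

**The truncation functor.** In [F1, §3.1] the truncation of $F$ along $Z_m$ is the sheafification of a sub-presheaf of $F$. On open sets missing $Z_m$, this presheaf is $F$. On small neighbourhoods of $x\in Z_m$, it consists of the sections of the sheaf associated with $V\mapsto\tau_{p(x)}(F(V))$. Since $\tau_{p(x)}$ commutes with direct limits, the result is a subcomplex of $F$ with the same stalks as $t_pF$. The two subcomplexes are therefore equal.

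**The coefficients.** A *ts-coefficient system* is a constructible complex $E$ on $U_1$ with the following property. On each component there is a set $\wp$ such that $H^0(E_x)$ has no $\wp$-torsion, $H^1(E_x)$ is $\wp$-torsion, and all other cohomology vanishes. Friedman defines Deligne sheaves only for such coefficients, so we check that $\mathbb DE$ is again one.

For a coordinate ball $V\ni x$, (E) gives $H_c^{a+n}(V;E)\cong H^a(E_x)$, and extension by zero from a smaller ball is bijective on $H^*_c$. By (V) and (U), the cohomology sheaves of $\mathbb DE$ are therefore locally constant, with stalks
$$H^a((\mathbb DE)_x)\cong\operatorname{Hom}(H^{-a}E_x,R)\oplus\operatorname{Ext}(H^{1-a}E_x,R).$$
This finitely generated module is $\wp^c$-torsion for $a=1$, has no $\wp^c$-torsion for $a=0$, and vanishes otherwise. So $\mathbb DE$ is a ts-coefficient system.

## 6. A by-product

The proof never uses the orthogonality axiom of a t-structure, and it also applies to truncations that do not come from one. Fix a nonzero non-unit $r\in R$, and let $TH$ denote the full torsion submodule of $H$. On a given stratum, replace $T^\wp H$ by $H[r]=\ker(r:H\to H)$ in the definition of $t_p$, and replace $T^{\wp^c}H$ by $r\cdot TH$ in the definition of $t_{Dp}$. Modules killed by $r$ are not closed under extensions, so the new $t_p$ is not the truncation of a t-structure.

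The Theorem still holds. Both new operations are functorial and commute with direct limits, so only two changes are needed.

- In Lemma 1 with $a=-k$, the map $\operatorname{Ext}(H/H[r],R)\to\operatorname{Ext}(H,R)$ is injective because $\operatorname{Hom}(H[r],R)=0$. Its image is $r\cdot\operatorname{Ext}(H,R)$. Indeed, multiplication by $r$ factors as $H\twoheadrightarrow H/H[r]\hookrightarrow H$, and $\operatorname{Ext}(-,R)$ takes injections to surjections.
- In Step 3, replace the middle term $t_{Dp}\mathbb DP$, along that stratum, by the ordinary truncation of $\mathbb DP$ in degrees $\le m-1-k$. The description of $\eta_x$ shows that $\eta$ maps this subcomplex into $t_{Dp}\mathrm Rj_*\mathbb DA$, and that both arrows are again quasi-isomorphisms.

For example, take $R=\mathbb Z$, constant coefficients, and the cone on a three-dimensional lens space with $H^2=\mathbb Z/r^2$. Here $m=4$, and we take $k=1=m-2-k$. No choice of $\wp$ gives a self-dual sheaf, because $T^\wp H^2\not\cong T^{\wp^c}H^2$. But $H^2[r]=rH^2$, so the modified Deligne sheaf is self-dual. This is a torsion analogue of the Lagrangian conditions used on non-Witt spaces in [ABLMP].

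## Appendix. Constructibility of $\mathrm Rj_*A$

We keep the notation of Lemma 2. The argument is Wilder's classical one (see [Br, §II.17]) and involves no duality.

The stalks of $J$ on $B$ are $M=\mathrm R\Gamma(L;A_L)$, and $A_L$ is the restriction of $A$ to a compact copy of $L$ in $U$. The bound on cohomological dimension therefore shows that $J$ is bounded. It remains to show that each $H^a(M)$ is finitely generated. Below, $H^a(V)$ means $H^a(V;A)$.

First, every $y\in U$ has arbitrarily small open neighbourhoods with finitely generated cohomology. If $y\in U_1$, take balls. If $y\in Z_l$ with $l\ge1$, take a distinguished neighbourhood $N'$ with core $B'$. Lemma 2(b), applied to $j_l^*A$, gives $H^*(N';j_{l!}j_l^*A)=0$. Hence $H^*(N')\cong H^*(B')\cong H^*(A_y)$.

Write $V\Subset W$ if the closure of $V$ is compact and contained in $W$.

**Claim.** *For open sets $V\Subset W\subset U$, the map $H^a(W)\to H^a(V)$ has finitely generated image.*

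The Claim holds for $a\ll0$, and we use induction on $a$. Fix $W$, and call an open set $V\subset W$ *small* if this image is finitely generated. Every point of $W$ has a compact neighbourhood inside a small set. So it suffices to show that if compact sets $K_1,K_2$ lie in small sets $V_1,V_2$, then $K_1\cup K_2$ lies in a small set.

Choose open sets $V_i'$ with $K_i\subset V_i'\Subset V_i$. Let $G$ be the kernel of $H^a(W)\to H^a(V_1)\oplus H^a(V_2)$. Then $H^a(W)/G$ is finitely generated. By Mayer–Vietoris, the image of $G$ in $H^a(V_1'\cup V_2')$ lies in the image of
$$H^{a-1}(V_1\cap V_2)\to H^{a-1}(V_1'\cap V_2')\to H^a(V_1'\cup V_2'),$$
which is finitely generated by induction. So $V_1'\cup V_2'$ is small, and the Claim follows.

Finally, take $W=\Omega^\circ\times L$ and $V=Q\times L$, where $Q\Subset\Omega^\circ$ is an open ball. The restriction $H^a(W)\to H^a(V)$ is the identity of $H^a(M)$, so this module is finitely generated. ∎

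## References

[ABLMP] P. Albin, M. Banagl, E. Leichtnam, R. Mazzeo and P. Piazza, *Refined intersection homology on non-Witt spaces*, arXiv:1308.3725.

[BBD] A. Beilinson, J. Bernstein and P. Deligne, *Faisceaux pervers*, Astérisque 100 (1982), 5–171.

[Bo] A. Borel et al., *Intersection Cohomology*, Progress in Mathematics 50, Birkhäuser, 1984.

[Br] G. Bredon, *Sheaf Theory*, 2nd ed., Springer, 1997.

[CS] S. Cappell and J. Shaneson, *Singular spaces, characteristic classes, and intersection homology*, Ann. of Math. 134 (1991), 325–374.

[F1] G. Friedman, *Generalizations of intersection homology and perverse sheaves with duality over the integers*, arXiv:1612.09353. Numbering follows the version dated March 8, 2019.

[F2] G. Friedman, *Topological invariance of torsion-sensitive intersection homology*, arXiv:1907.07790.

[GM] M. Goresky and R. MacPherson, *Intersection homology II*, Invent. Math. 72 (1983), 77–129.

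[GS] M. Goresky and P. Siegel, *Linking pairings on singular spaces*, Comment. Math. Helv. 58 (1983), 96–110.

[J] D. Juteau, *Decomposition numbers for perverse sheaves*, Ann. Inst. Fourier 59 (2009), 1177–1229.

[K] M. Kashiwara, *Self-dual t-structure*, arXiv:1507.03384.

[KS] M. Kashiwara and P. Schapira, *Sheaves on Manifolds*, Springer, 1990.
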